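\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Real Milnor fibers]{Betti numbers of real Milnor fibers and Radon--Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Betti numbers occur for Milnor fibers of real polynomial maps $(\R^m,0)\to(\R^k,0)$ with an isolated critical point, for all $m>k\geq 2$. Besides connectivity and duality there is exactly one restriction: the Euler characteristic can be even only if $k\leq \rho(m/2)+1$, where $\rho$ is the Radon--Hurwitz function. The same bound extends the theorem of Adams, Lax and Phillips on spaces of nonsingular quadratic forms to forms of every even degree. \\

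\noindent Keywords: isolated singularity, Milnor fiber, Radon--Hurwitz number, real K-theory.

\noindent MSC Class: 32S55, 57R45, 14P25, 55N15.
\end{abstract}

\maketitle

\section{Introduction and statements}

Let $f=(f_1,\ldots,f_k):(\R^m,0)\to(\R^k,0)$, $m>k\geq 2$, be an {\em isolated singularity}, by which we mean a polynomial map with an isolated critical point at the origin. Write $B_R$ and $S_R$ for the closed ball and the sphere of radius $R$. The {\em link} of $f$ is $K=f^{-1}(0)\cap S_R$ and its {\em Milnor fiber} is $F=f^{-1}(c)\cap B_R$, where $0<|c|\ll R\ll 1$. For a complex polynomial in $n$ variables $F$ has the homotopy type of a bouquet of $(n-1)$-spheres, and any positive number of spheres occurs. In the real case Milnor proved that the exterior of $K$ fibers over $S^{k-1}$ with fiber $F$, and he asked in which dimensions $F$ can be other than a disk (\cite{Milnor}, \S 11). We study the finer question of which Betti numbers, and which bouquets of spheres, occur for $F$.

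The dimensions in Milnor's question were found by Church and Lamotke \cite{CL}, using work of Looijenga \cite{Loo}, except for the pair $(6,3)$, which was settled in \cite{AHSS}. The examples built in \cite{CL} for $m-k\geq 4$ have contractible fibers. The link can be empty only if $S^{m-1}$ fibers over $S^{k-1}$. Then $(m,k)$ is $(4,3)$, $(8,5)$ or $(16,9)$ and $F$ is a homotopy $(k-2)$-sphere (see \cite{AF}), so we leave this case aside.

Fibers which are nontrivial bouquets of spheres were constructed for all $m\geq 2k$ by Ara\'ujo dos Santos, Hohlenwerger, Saeki and Souza \cite{AHSS}; see also \cite{FP}. For every $n\geq 3$ they obtained isolated singularities $(\R^{2n},0)\to(\R^n,0)$ whose links have $8s+1$ components, $s\geq 0$. For $n=3$ they obtained $4s+1$ components and proved that an even number is impossible. Ara\'ujo dos Santos, Dreibelbis and Dutertre \cite{ADD} showed that
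\begin{equation}\label{euler}
\chi(F)=1-\deg_0\nabla f_1,
\end{equation}
where $\deg_0$ is the local degree at the origin. To our knowledge, even the set of values taken by this integer for given $m$ and $k$ had not been determined.

We give a complete answer for the Betti numbers. The main point is a restriction on the parity of $\deg_0\nabla f_1$. To obtain it we let a unit vector $\xi\in\R^k$ travel slowly around a loop and consider the closed orbits of a discretized gradient flow of $\langle\xi,f\rangle$. As the loop varies in a suitable family, the equation of these orbits yields a map between two sphere bundles, whose degree is constrained by real K-theory. In the other direction we write down polynomials, obtained by modifying a linear or quadratic map along a collection of spheres.

\begin{definition}
If $n$ is an odd multiple of $2^{4a+b}$, with $0\leq b\leq 3$, its {\em Radon--Hurwitz number} is $\rho(n)=8a+2^b$. We put $\rho(m/2)=0$ when $m$ is odd.
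\end{definition}

\begin{theorem}\label{betti}
Let $m>k\geq 2$ and let $(b_i)_{i\in\Z}$ be nonnegative integers. They are the reduced Betti numbers of the Milnor fiber of an isolated singularity $(\R^m,0)\to(\R^k,0)$ with nonempty link if and only if:
\begin{enumerate}
\item $b_i=0$ unless $k-1\leq i\leq m-k-1$;
\item $b_i=b_{m-2-i}$ for all $i$;
\item $\sum_i b_i$ is even or $k\leq\rho(m/2)+1$.
\end{enumerate}
When these conditions hold, the singularity can be chosen so that its Milnor fiber is homotopy equivalent to a bouquet of spheres.
\end{theorem}

The third condition comes from the following result, in which the map need not be polynomial.

\begin{theorem}\label{parity}
Let $f:(\R^m,0)\to(\R^k,0)$ be a $C^1$ germ which has rank $k$ on a punctured neighborhood of the origin. If $\deg_0\nabla f_1$ is odd, then $k\leq\rho(m/2)+1$.
\end{theorem}

Call a real form {\em nonsingular} if it has no critical point in $\R^m-\{0\}$. Adams, Lax and Phillips \cite{ALP} proved that a vector space of quadratic forms whose nonzero elements are nonsingular has dimension at most $\rho(m/2)+1$, and that this is sharp. Theorem \ref{parity} shows that nothing is gained by passing to a higher even degree.

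\begin{corollary}\label{forms}
Consider vector spaces of real forms of degree $d\geq 1$ in $m$ variables whose nonzero elements are all nonsingular. Their maximal dimension is $m$ if $d$ is odd, and $\rho(m/2)+1$ if $d$ is even.
\end{corollary}

We also complete the count of link components begun in \cite{AHSS}.

\begin{corollary}\label{components}
Let $n\geq 3$ and $c\geq 1$. There is an isolated singularity $(\R^{2n},0)\to(\R^n,0)$ whose link has $c$ components if and only if $c$ is odd or $n\in\{4,8\}$.
\end{corollary}

\section{Proof of Theorem \ref{parity}}

For a map $g$ with values in $\R^k$ and $\xi\in S^{k-1}$ we write $g_\xi=\langle\xi,g\rangle$. We may assume $k\geq 2$. Fix a closed ball $B=B_R$ on which $f$ is $C^1$ and has rank $k$ away from $0$. As $S^{k-1}$ is connected, the integer $\delta=\deg_0\nabla f_\xi$ does not depend on $\xi$.

\subsection{Closed orbits of a discrete gradient flow}
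We use the averaged gradient, familiar from numerical analysis (see \cite{MQR}):
\[ G_\xi(x,y)=\int_0^1\nabla f_\xi\big((1-s)x+sy\big)\,ds,\qquad x,y\in B.\]
It is continuous, symmetric in $x,y$ and odd in $\xi$, and
\begin{equation}\label{discrete}
G_\xi(x,x)=\nabla f_\xi(x),\qquad \langle G_\xi(x,y),y-x\rangle=f_\xi(y)-f_\xi(x).
\end{equation}
An {\em admissible $N$-gon} is a sequence $\omega=(\omega_i)_{i\in\Z/N}$ in $S^{k-1}$ such that $|\omega_i-\omega_{i-1}|\leq 2\pi/N$ for all $i$. It defines a map $\Phi_\omega:B^N\to(\R^m)^N$ by
\[ \Phi_\omega(x)_i=x_{i+1}-x_i-G_{\omega_i}(x_i,x_{i+1}),\]
where $B^N$ is the product of $N$ copies of $B$.

\begin{lemma}\label{apriori}
If $N$ is large enough, then $\Phi_\omega$ has no zero on $\partial(B^N)$, for every admissible $N$-gon $\omega$.
\end{lemma}
\begin{proof}
For $0<r\leq R$ the triples $(\xi,x,y)\in S^{k-1}\times B\times B$ with $|x|\geq r$ and $y-x=G_\xi(x,y)$ form a compact set. It contains no triple with $x=y$, so there is $c(r)>0$ such that $|y-x|^2\geq c(r)$ on this set. Choose $\eta>0$ with $4\pi\eta<c(R)$, then $r$ such that $|f|\leq\eta$ on $B_r$, and put $C=\max_B|f|/c(r)$.

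Suppose that $\Phi_\omega(x)=0$. Whether $|x_i|\leq r$ or not, we have
\[ |f(x_i)|\leq\eta+C|x_{i+1}-x_i|^2.\]
Let $E=\sum_i|x_{i+1}-x_i|^2$. By (\ref{discrete}),
\begin{align*}
E&=\sum_i\big(f_{\omega_i}(x_{i+1})-f_{\omega_i}(x_i)\big)\\
&=\sum_i\langle\omega_{i-1}-\omega_i,f(x_i)\rangle\leq 2\pi\eta+\frac{2\pi C}{N}E.
\end{align*}
For $N\geq 4\pi C$ this gives $E\leq 4\pi\eta<c(R)$, so no $x_i$ lies on $\partial B$.
\end{proof}

Set $(\Delta x)_i=x_{i+1}-x_i$. The kernel of $\Delta$ is the space $\R^m$ of constant sequences, and $\Delta$ restricts to an automorphism of its orthogonal complement $W\subset(\R^m)^N$.

\begin{lemma}\label{degree}
If $\omega$ is constant, then $\Phi_\omega:\partial(B^N)\to(\R^m)^N-\{0\}$ has degree $\pm\delta$.
\end{lemma}
\begin{proof}
Let $\omega_i=\xi$ and write $\Phi_\omega=\Delta-G$. Let $\Pi$ be the orthogonal projection onto the constant sequences. For $s\in[0,1]$ consider the maps
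\[ \Delta x-\Pi G(x)-s(1-\Pi)G(x)\quad\text{and}\quad \Delta x-\Pi G\big(sx+(1-s)\Pi x\big).\]
At a zero of the first one, $\Pi G(x)=0$ and $\Delta x=sG(x)$, so that $|\Delta x|^2=s\langle G(x),\Delta x\rangle=0$ by (\ref{discrete}). At a zero of the second one, $\Delta x=0$ as well. In both cases $x$ is constant and $\nabla f_\xi(x_0)=0$, hence $x=0$. These two homotopies join $\Phi_\omega$ to the product of $\Delta|_W$ and $-\nabla f_\xi$, which has degree $\pm\delta$.
\end{proof}

\subsection{A symmetric family of loops}
Let $j\geq 2$ be even. On $\widetilde Y=S^1\times S^j\times S^j$ the involutions
\[ \sigma(z,a,b)=(z,-a,-b),\qquad \tau(z,a,b)=(-z,b,a)\]
generate a free action of $(\Z/2)^2$. Denote the quotient by $Y_j$, and by $L$ the real line bundle on $Y_j$ associated with the character $\sigma\mapsto-1$, $\tau\mapsto 1$. On a real projective space $L$ denotes the tautological bundle.

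\begin{definition}
A vector bundle $\zeta$ of rank $m$ over a finite complex is {\em oddly trivial} if for some vector bundle $E$ there is a fiber preserving map of sphere bundles $S(E\oplus\R^m)\to S(E\oplus\zeta)$ of odd degree on each fiber.
\end{definition}

\begin{proposition}\label{trivial}
If $\delta$ is odd, then $mL$ is oddly trivial over $\RP^{k-1}$. If moreover $k\geq 4$ is even, then $mL$ is oddly trivial over $Y_{k-2}$.
\end{proposition}
\begin{proof}
For the first claim use the map $(\xi,x)\mapsto\nabla f_\xi(x)/|\nabla f_\xi(x)|$, $x\in\partial B$, which is odd in $\xi$.

Now let $k=j+2\geq 4$ be even and identify $\R^k$ with $\C^{k/2}$. Fix a unit vector $u$ and let $S^j$ be the unit sphere of its real orthogonal complement. To $y=(z,a,b)\in\widetilde Y$ we associate the unit speed loop $\gamma_y:\R/2\pi\Z\to S^{k-1}$ given by
\[ \gamma_y(t)=\left\{\begin{array}{ll}
z(u\cos t+a\sin t), & \text{if } 0\leq t\leq\pi;\\
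z(u\cos t+b\sin t), & \text{if } \pi\leq t\leq 2\pi.
\end{array}\right.\]
It satisfies $\gamma_{\tau y}(t)=\gamma_y(t+\pi)$ and $\gamma_{\sigma y}(t)=-\gamma_y(\pi-t)$. Take $N=2h$ as in Lemma \ref{apriori} and define admissible $N$-gons by $\omega_i(y)=\gamma_y\big((2i+1)\pi/N\big)$. Then
\[ \omega_i(\tau y)=\omega_{i+h}(y),\qquad \omega_i(\sigma y)=-\omega_{h-1-i}(y).\]
Let $C_0$ and $C_1$ be two copies of $(\R^m)^N$, with the following actions of $(\Z/2)^2$:
\[\begin{array}{lll}
(\tau x)_i=x_{i+h}, & (\sigma x)_i=x_{h-i}, & x\in C_0;\\
(\tau v)_i=v_{i+h}, & (\sigma v)_i=-v_{h-1-i}, & v\in C_1.
\end{array}\]
The map $\widetilde Y\times B^N\to C_1$, $(y,x)\mapsto\Phi_{\omega(y)}(x)$, is equivariant. This is clear for $\tau$. For $\sigma$, put $l=h-1-i$; the symmetries of $G$ give
\[ \Phi_{\omega(\sigma y)}(\sigma x)_i=x_l-x_{l+1}-G_{-\omega_l(y)}(x_{l+1},x_l)=-\Phi_{\omega(y)}(x)_l.\]
Radial projection identifies $\partial(B^N)$ with the unit sphere of $C_0$. By Lemma \ref{apriori} we therefore obtain a map between the sphere bundles over $Y_j$ associated with $C_0$ and $C_1$.

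The operator $\Delta:C_0\to C_1$ is also equivariant, so the two copies of $W$ define the same vector bundle $E$. The constant sequences define the trivial bundle in $C_0$ and the bundle $mL$ in $C_1$. Thus our map goes from $S(E\oplus\R^m)$ to $S(E\oplus mL)$.

As $\widetilde Y$ is connected, it suffices to find the degree at $y=(1,a,-a)$. The $1$-Lipschitz loops $u\cos(s|t|)+a\sin(s|t|)$, where $|t|\leq\pi$ and $0\leq s\leq 1$, join $\gamma_y$ to a constant loop. By Lemmas \ref{apriori} and \ref{degree} the degree is $\pm\delta$.
\end{proof}

\subsection{Real K-theory, after Adams}
Write $\lambda=L-1$. Let $\phi(j)$ be the number of integers in $[1,j]$ congruent to $0,1,2$ or $4$ modulo $8$. Then $j+1\leq\rho(n)$ if and only if $2^{\phi(j)}$ divides $n$. We need two classical computations.
\begin{enumerate}
\item[(K1)] $\widetilde{KO}(\RP^j)$ is cyclic of order $2^{\phi(j)}$ and is generated by $\lambda$ (\cite{Adams}, Thm. 7.4).
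\item[(K2)] For even $j\geq 2$ we have $\widetilde{KO}^{-1}(\RP^j)\cong\Z/2$ and $KO^1(\RP^{2j+1})\cong\Z$ (\cite{Fujii}, Thm. 1).
\end{enumerate}
The next lemma is Adams' argument for vector fields on spheres, in the form given in \cite{AdamsJ}.

\begin{lemma}\label{adams}
Let $L$ be a real line bundle over a connected finite complex $X$. Assume that the Adams operation $\psi^3$ fixes all torsion elements of $KO(X)$. If $4$ divides $m$ and $mL$ is oddly trivial, then $m\lambda=0$.
\end{lemma}
\begin{proof}
Put $m=2n$. After a fiberwise join with an identity map we may assume that the auxiliary bundle $E$ is trivial and that $\zeta=E\oplus mL$ has rank $8r$. The bundle $\zeta$ is spin because $4$ divides $m$. Its $KO$-theory Thom class $t_\zeta$ satisfies $\psi^3t_\zeta=\vartheta\, t_\zeta$, where $\vartheta\in KO(X)$ is associated with the virtual representation of character $\prod_{i=1}^{4r}(z_i+1+z_i^{-1})$ (\cite{AdamsJ}, \S 5). On the structure group $\Z/2$ of $\zeta$ this character takes the values $3^{4r}$ and $3^{4r-n}$. Hence
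\[ \vartheta=3^{4r}+c\lambda,\qquad c=3^{4r-n}\,\frac{3^n-1}{2}.\]
The given fiberwise map pulls $t_\zeta$ back to $u\,t_0$, where $t_0$ is the Thom class of the trivial bundle and $u\in KO(X)$. Applying $\psi^3$ we find $\vartheta u=3^{4r}\psi^3u$.

The rational Pontryagin classes of $\zeta$ vanish, so the Chern character of $t_\zeta$ is, up to sign, the cohomological Thom class. Thus the Chern character of $u$ is an odd integer $d$, and $u-d$ is a torsion element. It follows that $\psi^3u=u$, whence $c\lambda u=0$.

Elements of rank zero are nilpotent. So $u$ is a unit after localization at $2$, and the relation $\lambda^2=-2\lambda$ shows that the order of $\lambda$ is a power of $2$. Since $n$ is even, $c$ and $m$ have the same $2$-adic valuation. Therefore $m\lambda=0$.
\end{proof}

\begin{lemma}\label{ktheory}
Let $j\geq 2$ be even.
\begin{enumerate}
\item If $m\lambda=0$ in $KO(Y_j)$, then $2^{\phi(j)+1}$ divides $m$.
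\item The operation $\psi^3$ fixes all torsion elements of $KO(Y_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=(S^j\times S^j)/\pm 1$, with projections $p_1,p_2:Q\to\RP^j$, and let $\theta:Q\to Q$ exchange the two factors. Then $Y=Y_j$ is the mapping torus of $\theta$, and there is an exact sequence
\[ KO^{-1}(Q)\xrightarrow{1-\theta^*}KO^{-1}(Q)\xrightarrow{\partial_Y}KO(Y)\longrightarrow KO(Q).\]
The space $Q$ is also the hypersurface $|a|=|b|$ in the projective space $P=\RP^{2j+1}$ of $\R^{j+1}\oplus\R^{j+1}$. It cuts $P$ into the mapping cylinders of $p_1$ and $p_2$, and this gives a Mayer--Vietoris sequence
\[ KO^{i}(\RP^j)^2\xrightarrow{p_1^*-p_2^*}KO^i(Q)\xrightarrow{\partial_P}KO^{i+1}(P)\longrightarrow KO^{i+1}(\RP^j)^2.\]
Put $e=2^{\phi(j)}$. By (K1), $\partial_P$ maps $KO^{-1}(Q)$ onto the cyclic $2$-group generated by $e\lambda_P$. This group is nontrivial: there is a power of $2$ in $[j+1,2j+1]$, so that $\phi(2j+1)>\phi(j)$. The involution $\theta$ extends to $P$, where it exchanges the two sides of $Q$ and fixes $\lambda_P$. Hence $\partial_P\theta^*=-\partial_P$ on $KO^{-1}(Q)$.

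Choose a stable trivialization of $eL$ over $\RP^j$. Both $p_1^*L$ and $p_2^*L$ are canonically isomorphic to $L|_Q$. We thus get two stable trivializations $h_1,h_2$ of $eL$ over $Q$, which are exchanged by the lift of $\theta$ defining $L$ on $Y$. Let $\alpha\in[Q,O]=KO^{-1}(Q)$ be the class of $h_2h_1^{-1}$. Over $P$ and over $Y$ alike, $eL$ is stably obtained from trivial bundles by clutching along $Q$ with $h_2h_1^{-1}$. Therefore
\[ \partial_P\alpha=\pm e\lambda_P,\qquad \partial_Y\alpha=\pm e\lambda_Y.\]

Suppose that $m\lambda_Y=0$. Restriction to the diagonal $\RP^j\subset Q$ shows that $m=se$ for an integer $s$. Then $s\alpha=(1-\theta^*)\beta$ for some $\beta$, and so $s\,\partial_P\alpha=2\,\partial_P\beta$. Since $\partial_P\alpha$ generates the image of $\partial_P$, the integer $s$ is even. This proves (1).

Let $u\in KO(Y)$ be a torsion element. By (K2), $\partial_P(u|_Q)=0$, so $u|_Q$ is a multiple of $\lambda$. Hence $u$ differs from a multiple of $\lambda_Y$ by some $\partial_Y\beta$. The group $KO^{-1}(Q)$ is generated by $\alpha$ and the images of $p_1^*$ and $p_2^*$. We can therefore write
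\[ u=c\lambda_Y+\partial_Y(p_1^*\beta_1+p_2^*\beta_2),\qquad c\in\Z,\quad \beta_1,\beta_2\in KO^{-1}(\RP^j).\]
We let $\psi^3$ act on $KO^{-1}(X)=\widetilde{KO}(\Sigma X_+)$. It commutes with $\partial_Y$, which is induced by the map $Y\to Y/Q=\Sigma Q_+$. By (K2) the group $KO^{-1}(\RP^j)$ has order $4$. If $\eta$ is the generator of $\widetilde{KO}(S^1)$, the elements $\eta$ and $\eta\lambda$ are detected by $w_1$ and $w_2$ respectively, so they generate this group. As $\psi^3$ is multiplicative and fixes real line bundles, it fixes $\beta_1$, $\beta_2$ and $\lambda_Y$. This proves (2).
\end{proof}

\begin{proof}[End of proof of Theorem \ref{parity}]
Put $j=k-2$. We must show that $2^{\phi(j)+1}$ divides $m$. A fiberwise map of odd degree preserves mod $2$ Thom classes, and hence Stiefel--Whitney classes. By Proposition \ref{trivial} we have $(1+w_1(L))^m=1$ on $\RP^{k-1}$. So $m$ is even, which settles the case $j=0$, and $4$ divides $m$ if $j\geq 1$.

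If $j\geq 2$ is even, we conclude by Proposition \ref{trivial} and Lemmas \ref{adams} and \ref{ktheory}. If $j\equiv 3,5,7\pmod 8$, then $\phi(j)=\phi(j-1)$ and we apply the even case to $(f_1,\ldots,f_{k-1})$. If $j\equiv 1\pmod 8$, then $\phi(j+1)=\phi(j)+1$ and we apply Lemma \ref{adams} and (K1) to $\RP^{j+1}$.
\end{proof}

\section{Proof of Theorem \ref{betti}}

\subsection{Necessity of the conditions}

\begin{lemma}\label{positive}
Let $f$ be an isolated singularity. For small $R$ both sets $\{f_1>0\}\cap S_R$ and $\{f_1<0\}\cap S_R$ are homotopy equivalent to $F$.
\end{lemma}
\begin{proof}
For $0<\eta\ll R$ the manifolds $f_1^{-1}(\pm\eta)\cap B_R$ are homeomorphic to $F\times[0,1]^{k-1}$ (\cite{DA}, \S 6). Milnor's vector field (\cite{Milnor}, \S 11) carries them onto $\{\pm f_1\geq\eta\}\cap S_R$. These are deformation retracts of the two open sets, since $0$ is a regular value of $f_1|_{S_R}$.
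\end{proof}

Alexander duality in $S_R$ now gives condition (2). Suppose that $K$ is nonempty. Its exterior is $(k-2)$-connected by general position, and a meridian sphere is a section of the fibration of the exterior over $S^{k-1}$. So $F$ is $(k-2)$-connected, as in (\cite{Milnor}, Lemma 11.4), and together with (2) this gives (1). Finally, $\sum_ib_i\equiv\deg_0\nabla f_1\pmod 2$ by (\ref{euler}), so (3) follows from Theorem \ref{parity}.

\subsection{Modification along a submanifold}

\begin{definition}
A smooth map $g:M\to\R^k$ is {\em transverse} at a point $x$ if there is no $\xi\in S^{k-1}$ for which $g_\xi$ and $dg_\xi$ both vanish at $x$. It is transverse if this holds at every point.
\end{definition}

This is an open condition on the $1$-jet of $g$, and it is preserved under multiplication by a nowhere vanishing function. Euler's identity has the following consequence.
\begin{enumerate}
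\item[(E)] Let the components of $f:\R^m\to\R^k$ be weighted homogeneous of the same positive degree. Let $\Sigma$ be a hypersurface through $x$ which is not tangent there to the weighted Euler vector field. Then $f$ has rank $k$ at $x$ if and only if $f$ is transverse at $x$, if and only if $f|_\Sigma$ is transverse at $x$.
\end{enumerate}

\begin{definition}
A {\em center} for a transverse map $g:M\to\R^k$ is a pair of smooth maps $D:M\to[0,\infty)$ and $v:M\to\R^k$ such that:
\begin{enumerate}
\item $Z=D^{-1}(0)$ is a finite disjoint union of closed submanifolds, along which $D$ has nondegenerate normal Hessian;
\item $v$ vanishes on $Z$ and has rank $k$ at the points of $Z$;
\item $g|_Z$ is transverse.
\end{enumerate}
\end{definition}

Centers $(D_s,v_s)$, $1\leq s\leq p$, for which the sets $D_s^{-1}(0)$ are disjoint combine into the single center
\begin{equation}\label{combine}
D=\prod_s D_s,\qquad v=\sum_s v_s\prod_{l\neq s}D_l.
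\end{equation}

\begin{lemma}\label{modification}
Let $(D,v)$ be a center for $g$ and let $\Omega\subset M$ be compact. There are $\eps_0>0$ and a neighborhood $\mathcal U$ of $g$ in the weak $C^1$ topology such that $Dg'+\eps v$ is transverse at all points of $\Omega$, whenever $g'\in\mathcal U$ and $0<\eps\leq\eps_0$.
\end{lemma}
\begin{proof}
Otherwise there are sequences $g'\to g$, $\eps\to 0$, $x\to x_\infty$ and $\xi\to\xi_\infty$, whose indices we omit, such that $Dg'_\xi+\eps v_\xi$ and its differential vanish at $x$. As $Dg$ is transverse outside $Z$, we have $x_\infty\in Z$. Take Morse--Bott coordinates $(z,\nu)$ near $x_\infty$ in which $D=|\nu|^2$. At $x$ we have
\begin{align}
|\nu|^2g'_\xi+\eps v_\xi&=0,\label{eq1}\\
2g'_\xi\,\nu+|\nu|^2\partial_\nu g'_\xi+\eps\,\partial_\nu v_\xi&=0,\label{eq2}\\
|\nu|^2\partial_z g'_\xi+\eps\,\partial_z v_\xi&=0.\label{eq3}
\end{align}
By the assumptions on $v$, the norm of $\partial_\nu v_\xi$ is bounded away from zero, $\partial_zv_\xi=O(|\nu|)$, and $\langle\nu,\partial_\nu v_\xi\rangle-v_\xi=O(|\nu|^2)$. In particular $\nu\neq 0$, by (\ref{eq2}).

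Take the scalar product of (\ref{eq2}) with $\nu$ and subtract (\ref{eq1}). This gives $g'_\xi=O(|\nu|+\eps)\to 0$. Then (\ref{eq2}) gives $\eps/|\nu|\to 0$, and (\ref{eq3}) gives $\partial_zg'_\xi\to 0$. So $g|_Z$ is not transverse at $x_\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{bouquet}
Let $M$ be a sphere of dimension $m-1\geq 4$, let $(D,v)$ be a center for $g:M\to\R^k$, and set $M^+=\{g_1>0\}$. Assume that:
\begin{enumerate}
\item $M^+$ is contractible, or $m$ is even and $M^+\simeq S^{m/2-1}$;
\item each component $Z_s$ of $Z$ is a sphere of dimension $a_s-1$, where $2\leq a_s\leq m/2$, and $Z_s\cap M^+$ is contractible.
\end{enumerate}
Then for all small $\eps>0$ we have
\[ \{Dg_1+\eps v_1>0\}\simeq M^+\vee\bigvee_s\big(S^{a_s-1}\vee S^{m-a_s-1}\big).\]
\end{lemma}
\begin{proof}
Near $Z$ the set $H=v_1^{-1}(0)$ is a hypersurface containing $Z$, and $g_1|_Z$ is a submersion near its zeros. Choose a tubular neighborhood of $Z$ in $H$ such that, near these zeros, $g_1$ is constant on the fibers. Extend it by the flow of a vector field $X$ with $Xv_1=1$, and with $Xg_1=0$ near the same zeros. In the resulting tubular neighborhood of $Z$ in $M$ we use polar coordinates $(r,y)$, where $0\leq r<r_0$ and $y$ is a point of the normal sphere bundle lying over $z\in Z$. For small $r_0$ we then have
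\[ Dg_1=r^2A(r,y)\,g_1(z),\qquad v_1=r\,\ell(y),\]
where $A$ is smooth and positive, $rA$ increases with $r$, and $\ell$ is a nonzero linear form on each normal fiber.

Let $\beta(r)$ be a nonincreasing cutoff function, equal to $1$ near $0$ and to $0$ for $r\geq r_0/2$. For small $\eps$ and all $t\in[0,1]$, zero is a regular value of $Dg_1+\eps(1-t+t\beta)v_1$. Indeed, this holds near $Z$ by Lemma \ref{modification}, and elsewhere because $Dg$ is transverse. So it suffices to study $M'=\{Dg_1+\eps\beta v_1>0\}$.

The set $M'$ misses $Z$ and agrees with $M^+$ outside $\{r<r_0/2\}$. In the tube $T=\{0<r<r_0\}$ it is given by
\[ rA(r,y)\,g_1(z)+\eps\beta(r)\,\ell(y)>0.\]
For fixed $y$ the solutions $r$ form an interval, which is nonempty exactly when $y$ belongs to $U=\{g_1(z)>0\}$ or to $V=\{\ell>0\}$. By a partition of unity the projection $M'\cap T\to U\cup V$ has a section, and hence it is a homotopy equivalence.

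Now $M'$ is the union of $M'\cap T$ and of $M^+-\{r\leq r_0/2\}\simeq M^+-Z$. These two open sets intersect in $(r_0/2,r_0)\times U$. Thus $M'$ is the homotopy pushout of $M^+-Z\leftarrow U\to U\cup V$, or equivalently of
\[ M^+-Z\longleftarrow U\cap V\longrightarrow V.\]
Here $V$ and $U\cap V$ are bundles of open hemispheres over $Z$ and $Z\cap M^+$. The codimensions $m-a_s$ are at least $3$, so $M^+-Z$ is simply connected. As each $Z_s\cap M^+$ is contractible, we obtain
\[ M'\simeq(M^+-Z)\vee\bigvee_sS^{a_s-1}.\]

By the Thom isomorphism $H_*(M^+,M^+-Z)$ is freely generated by one normal disk for each $s$. If $M^+\simeq S^{m/2-1}$, general position moves a generating sphere off $Z$. This sphere, if present, and the meridians define a map $M^+\vee\bigvee_sS^{m-a_s-1}\to M^+-Z$, which is a homology isomorphism by the exact sequence of the pair. Both spaces are simply connected, so it is a homotopy equivalence.
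\end{proof}

\subsection{Polynomial examples}
If $m=2n$ and $2\leq k\leq\rho(n)+1$, the Hurwitz--Radon construction provides symmetric $m\times m$ matrices $A_1,\ldots,A_k$ with $A_iA_l+A_lA_i=2\delta_{il}I$ (see \cite{ALP}). The quadratic map
\[ q(x)=\tfrac12\big(\langle A_1x,x\rangle,\ldots,\langle A_kx,x\rangle\big)\]
has rank $k$ away from the origin. The two eigenspaces $E_\pm$ of $A_1$ are exchanged by $A_2$, so the subset $\{q_1>0\}$ of $S_R$ is homotopy equivalent to $S^{n-1}$.

Let $(b_i)$ satisfy conditions (1)--(3) of Theorem \ref{betti}. If all $b_i$ vanish we take $f=|x|^2\pr(x)$, where $\pr$ is the projection onto the first $k$ coordinates. Otherwise $m\geq 2k$. If $m=4$ we take the complex polynomial $z_1^2+z_2^{b_1+1}$. Assume from now on that $m\geq 5$. Pairing dual dimensions, we find integers $a_1,\ldots,a_p$ with $k\leq a_s\leq m/2$ such that the required bouquet is
\[ \mathcal B=\bigvee_{s=1}^p\big(S^{a_s-1}\vee S^{m-a_s-1}\big)\]
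if $\sum_ib_i$ is even, and $S^{n-1}\vee\mathcal B$ if $\sum_ib_i$ is odd. In the latter case $m=2n$ and $k\leq\min(n,\rho(n)+1)$. If $p=0$ we take $f=q$, so let $p\geq 1$. All the links below are nonempty because $m\geq 2k$.

\medskip
\noindent{\em Case 1: $\sum_ib_i$ is even.} Choose generic linear subspaces $V_s\subset\R^m$ of dimensions $a_s$. They meet pairwise only in the origin, and $\pr$ maps each of them onto $\R^k$. Let $D_s$ be the squared distance to $V_s$. Since $m-a_s\geq k$, there is a linear surjection $\ell_s:\R^m\to\R^k$ vanishing on $V_s$, and we put $v_s=|x|^2\ell_s$. On the unit sphere (\ref{combine}) defines a center for $\pr$ which satisfies the assumptions of Lemma \ref{bouquet}. The map
\[ f=D\pr+\eps v\]
is homogeneous of degree $2p+1$. For small $\eps>0$ it is an isolated singularity, by Lemma \ref{modification} and (E). By Lemmas \ref{positive} and \ref{bouquet} its Milnor fiber is homotopy equivalent to $\mathcal B$.

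\medskip
\noindent{\em Case 2: $\sum_ib_i$ is odd and $k=n$.} Then $n\in\{4,8\}$ and all $a_s$ are equal to $n$. View $\R^m$ as the set of pairs $(x,y)$ of quaternions or octonions, and give $x$ and $y$ the weights $1$ and $2$. Put
\[ g=xy,\qquad \nu_s=y-s|x|^2,\qquad D_s=|\nu_s|^2,\qquad v_s=|x|^4\,x\nu_s.\]
The map $g$ has rank $k$ away from $0$, and $g_1={\rm Re}(xy)$ has signature $(n,n)$. On the unit sphere $\nu_s$ vanishes along a sphere $S^{n-1}$ on which $|x|$ is constant and $g$ is a constant positive multiple of $x$. So (\ref{combine}) again defines a center as in Lemma \ref{bouquet}. The map $f=Dg+\eps v$ is weighted homogeneous of degree $4p+3$, and we conclude as in Case 1.

\medskip
\noindent{\em Case 3: $\sum_ib_i$ is odd and $k<n$.} Choose unit vectors $x_\pm\in E_\pm$ with $x_-$ orthogonal to $A_2x_+,\ldots,A_kx_+$. Then $x_0=(x_++x_-)/\sqrt2$ is a zero of $q$, and the vectors $x_0,A_1x_0,\ldots,A_kx_0$ are orthonormal. Completing them to an orthonormal basis we get coordinates $x=(t,y)\in\R\times\R^{m-1}$ in which
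\[ q(t,y)=t\pr(y)+q(0,y).\]
Let $\ell(y)$ consist of the last $k$ coordinates of $y$. Their indices exceed every $a_s$, because $m-1-a_s\geq n-1\geq k$. Define
\[ D(t,y)=\prod_{s=1}^p\Big((|y|^2-st^3)^2+|y|^2\sum_{i>a_s}y_i^2\Big),\qquad f^\eps=Dq+\eps\,t^{6p+1}\ell(y).\]
These maps are not weighted homogeneous, so we need a further estimate.

\begin{lemma}\label{horn}
There are $\eps_0,R_0>0$ such that $f^{\eps_0}$ is an isolated singularity and $f^\eps|_{S_R}$ is transverse for all $0<\eps\leq\eps_0$ and $0<R\leq R_0$.
\end{lemma}
\begin{proof}
We first claim that there is $C>0$ with the following property. If $0\leq\eps\leq 1$, $x\neq 0$ and $|y|^2\geq C|x|^3$, then $f^\eps$ has rank $k$ at $x$ and its restriction to $S_{|x|}$ is transverse at $x$.

Otherwise there are counterexamples $(\eps_i,x^{(i)})$ with $\mu_i=|x^{(i)}|^3/|y^{(i)}|^2\to 0$. We may assume that $\kappa_i=|y^{(i)}|/|x^{(i)}|$ tends to some $\kappa\in[0,1]$. Substitute $t=|x^{(i)}|T$ and $y=|y^{(i)}|Y$, and divide $f^{\eps_i}$ by $|x^{(i)}||y^{(i)}|^{4p+1}$. We get the polynomial map
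\[ D(\mu_i^{1/3}T,Y)\big(T\pr(Y)+\kappa_i\,q(0,Y)\big)+\eps_i\mu_i^{2p}\,T^{6p+1}\ell(Y),\]
which converges to the homogeneous map
\[ f_\infty=D(0,Y)\big(T\pr(Y)+\kappa\,q(0,Y)\big).\]
The sphere through $x^{(i)}$ becomes $T^2+\kappa_i^2|Y|^2=1$. Along a subsequence the rescaled points $x^{(i)}$ converge to a point with $|Y|=1$ on the hypersurface $\Sigma=\{T^2+\kappa^2|Y|^2=1\}$. At this point $D(0,Y)>0$, and the second factor of $f_\infty$ has rank $k$. Indeed, for $\kappa>0$ it equals $\kappa^{-1}q(T,\kappa Y)$, and for $\kappa=0$ we have $T=\pm1$. By (E), $f_\infty$ has rank $k$ and $f_\infty|_\Sigma$ is transverse at this point. Both conditions are open, which proves the claim.

Consider now the points with $|y|^2\leq C|x|^3$. If $x\neq 0$ is small, then $|t|\geq|x|/2$, and $w=|t|^{-3/2}y$ lies in the ball $\Omega=\{|w|^2\leq 8C\}$. Writing $\pm$ for the sign of $t$, we have
\begin{equation}\label{scaled}
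f^\eps=\pm|t|^{6p+5/2}\Big(D(\pm1,w)\big(\pr(w)\pm|t|^{1/2}q(0,w)\big)+\eps\,\ell(w)\Big).
\end{equation}
The function $D(-1,w)$ has no zeros. The zeros of $D(1,w)$ are the spheres of radius $\sqrt s$ in the coordinate subspaces $\R^{a_s}$, $1\leq s\leq p$. For both signs $(D(\pm1,\cdot),\ell)$ is a center for $\pr:\R^{m-1}\to\R^k$. Apply Lemma \ref{modification} to these two centers and to $\Omega$, obtaining common $\eps_0\leq 1$ and $\mathcal U$.

On each open hemisphere $\pm t>0$ of $S_R$ we can use $w$ as a coordinate, with $|t|$ determined by $t^2+|t|^3|w|^2=R^2$. As a function of $w$, $|t|^{1/2}$ tends to $0$ with $R$ in the weak $C^1$ topology. So for small $R$ the map $\pr(w)\pm|t|^{1/2}q(0,w)$ lies in $\mathcal U$. Together with the claim, this shows that $f^\eps|_{S_R}$ is transverse for all $\eps\in(0,\eps_0]$.

Finally, let $h=D(\pm1,\cdot)\pr+\eps_0\ell$. In the coordinates $(\log|t|,w)$, formula (\ref{scaled}) gives
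\[ \pm|t|^{-6p-5/2}\,df^{\eps_0}_\xi=\big((6p+\tfrac52)h_\xi,\;dh_\xi\big)+O(|t|^{1/2}),\]
uniformly in $w\in\Omega$ and $\xi\in S^{k-1}$. Since $h$ is transverse on $\Omega$, this is nonzero for small $t$. So $f^{\eps_0}$ has rank $k$ on a punctured neighborhood of the origin.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{betti}]
It remains to identify the Milnor fiber $F$ of $f^{\eps_0}$ in Case 3. Fix a small $R$. By Lemmas \ref{positive} and \ref{horn}, $F$ is homotopy equivalent to $\{f_1^\eps>0\}\cap S_R$ for every $\eps\in(0,\eps_0]$.

The zeros of $D$ on $S_R$ are the spheres
\[ Z_s=\{t=t_s,\ y\in\R^{a_s},\ |y|^2=st_s^3\},\]
where $t_s>0$ and $t_s^2+st_s^3=R^2$. In the coordinate $w$, the map $t_s^{-5/2}q|_{Z_s}$ is a $C^1$-small perturbation of $\pr$ on the sphere of radius $\sqrt s$ in $\R^{a_s}$. Thus $q|_{Z_s}$ is transverse and $Z_s\cap\{q_1>0\}$ is an open disk. So $(D,t^{6p+1}\ell)$ is a center for $q|_{S_R}$, and Lemma \ref{bouquet} gives $F\simeq S^{n-1}\vee\mathcal B$.
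\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{forms}]
A basis of such a space defines a map $f:\R^m\to\R^k$ of rank $k$ away from $0$, so $k\leq m$. For odd $d$ the forms $|x|^{d-1}x_i$ attain this bound, by (E). For even $d$ the map $\nabla f_1$ is odd. It has odd degree by Borsuk's theorem, and Theorem \ref{parity} gives $k\leq\rho(m/2)+1$. This is attained by the components of $|x|^{d-2}q$ if $m$ is even, and by $|x|^d$ if $m$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{components}]
The fiber $F$ is a simply connected compact $n$-manifold whose boundary is diffeomorphic to $K$. Hence $\widetilde H_0(K)\cong H_1(F,\partial F)\cong H^{n-1}(F)$, and $c=b_{n-1}+1$. For $n\geq 3$ the inequality $n\leq\rho(n)+1$ holds exactly when $n\in\{4,8\}$, so the claim follows from Theorem \ref{betti}.
\end{proof}

\section{Comments}

Adams' method applied to $\RP^{k-1}$ alone gives the bound $k\leq\rho(m)$ in Theorem \ref{parity}. This agrees with our bound when the exponent of $2$ in $m$ is congruent to $0$ or $1$ modulo $4$, and it is weaker otherwise. For $m\equiv 8\pmod{16}$ it reads $k\leq 8$, while the sharp bound is $k\leq 5$. For linear systems of vector fields of odd index the bound $\rho(m)$ is attained, by the Hurwitz--Radon matrices. The improvement therefore depends on the fields being gradients, which we used through the second identity in (\ref{discrete}). Extracting a divisibility from an equivariant finite dimensional model of an equation is in the spirit of Furuta's work \cite{Furuta} on the monopole equation.

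The maps of Case 1 are relatives of A'Campo's singularity $|y|^2x+|x|^2y$ on $\C^2$ (see \cite{AC}). They do not use the connected sum of a link with a copy of itself, by which Looijenga \cite{Loo} made fibered links algebraic, and which makes all the reduced Betti numbers even.

The proof of necessity in Theorem \ref{betti} works over any coefficient field, and our examples have free integral homology. So the theorem holds for Betti numbers over every field. It does not describe the possible torsion.

\begin{problem}
Given $m$ and $k$, which graded abelian groups are the integral homology of the Milnor fiber of an isolated singularity $(\R^m,0)\to(\R^k,0)$? In particular, for odd $m$, is there a restriction of Radon--Hurwitz type on the $2$-torsion in degree $(m-3)/2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, {\em Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973), 113--118.

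\bibitem{Adams} J. F. Adams, {\em Vector fields on spheres}, Ann. of Math. 75 (1962), 603--632.

\bibitem{AdamsJ} J. F. Adams, {\em On the groups $J(X)$. II}, Topology 3 (1965), 137--171.

\bibitem{ALP} J. F. Adams, P. D. Lax and R. S. Phillips, {\em On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. 16 (1965), 318--322; correction, ibid. 17 (1966), 945--947.

\bibitem{AF} D. Andrica and L. Funar, {\em On smooth maps with finitely many critical points}, J. London Math. Soc. 69 (2004), 783--800.

\bibitem{ADD} R. Ara\'ujo dos Santos, D. Dreibelbis and N. Dutertre, {\em Topology of the real Milnor fiber for isolated singularities}, Real and complex singularities, Contemp. Math. 569, Amer. Math. Soc., 2012, 67--75.

\bibitem{AHSS} R. Ara\'ujo dos Santos, M. A. B. Hohlenwerger, O. Saeki and T. O. Souza, {\em New examples of Neuwirth--Stallings pairs and non-trivial real Milnor fibrations}, Ann. Inst. Fourier 66 (2016), 83--104.

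\bibitem{CL} P. T. Church and K. Lamotke, {\em Non-trivial polynomial isolated singularities}, Indag. Math. 37 (1975), 149--154.

\bibitem{DA} N. Dutertre and R. Ara\'ujo dos Santos, {\em Topology of real Milnor fibrations for non-isolated singularities}, Int. Math. Res. Not. 2016, 4849--4866; section numbers refer to arXiv:1211.6233.

\bibitem{Fujii} M. Fujii, {\em $K_O$-groups of projective spaces}, Osaka J. Math. 4 (1967), 141--149.

\bibitem{FP} L. Funar and C. Pintea, {\em Manifolds which admit maps with finitely many critical points into spheres of small dimensions}, Michigan Math. J. 67 (2018), 585--615.

\bibitem{Furuta} M. Furuta, {\em Monopole equation and the $11/8$-conjecture}, Math. Res. Lett. 8 (2001), 279--291.

\bibitem{Loo} E. Looijenga, {\em A note on polynomial isolated singularities}, Indag. Math. 33 (1971), 418--421.

\bibitem{MQR} R. I. McLachlan, G. R. W. Quispel and N. Robidoux, {\em Geometric integration using discrete gradients}, Phil. Trans. R. Soc. Lond. A 357 (1999), 1021--1045.

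\bibitem{Milnor} J. Milnor, {\em Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\end{thebibliography}

\end{document}
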